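# The exact growth of real analytic multi-parameter singular Radon transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang proved that the Stein–Street condition is necessary, as well as sufficient, for the $L^p$ boundedness of all real analytic multi-parameter singular Radon transforms in a given class. We determine the exact size of these operators whether or not the condition holds. When each parameter is restricted to $M$ dyadic scales, the largest $L^p$ norm is comparable to $M^r$ for every $1<p<\infty$. The integer $r$ is given by a formula in terms of Lie brackets, and boundedness is the case $r=0$. The theorem allows general cancellation conditions, so it also gives necessary and sufficient conditions for flag kernels and for kernels of Ricci–Stein type.

## 1. Introduction

### 1.1. The setting and known results

Let $\gamma_t(x)\in\mathbb R^n$ be real analytic near $(0,0)\in\mathbb R^N\times\mathbb R^n$, with $\gamma_0(x)=x$. Its *generator* $W$ and the vector fields $X_\alpha$ are defined by
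$$W(t,\gamma_t(x))=\sum_i t_i\partial_{t_i}\gamma_t(x),\qquad W(t,x)=\sum_{\alpha\ne0}t^\alpha X_\alpha(x).$$
Fix $e_1,\dots,e_N\in[0,\infty)^\nu$ and put $d_\alpha=\sum_i\alpha_ie_i$. For $k\in\mathbb N^\nu$, where $\mathbb N=\{0,1,\dots\}$, put $2^{-k}t=(2^{-k\cdot e_i}t_i)_i$. Given $\varsigma_k\in C_c^\infty(B^N(a))$, define
$$T_kf(x)=\int f(\gamma_{2^{-k}t}(x))\,\varsigma_k(t)\,dt=\int f(\gamma_t(x))\,\varsigma_k^{(2^k)}(t)\,dt,$$
where $\varsigma_k^{(2^k)}$ is the $L^1$-normalized dilate. The singular Radon transform with kernel $K=\sum_k\varsigma_k^{(2^k)}$ and cutoff $\psi$ is $\psi\sum_kT_k$.

A *cancellation pattern* assigns to each $P\subset\{1,\dots,\nu\}$ a family $\mathcal I_P$ of nonempty subsets of $\{1,\dots,N\}$. We require that $\mathcal I_P\subset\mathcal I_{P'}$ for $P\subset P'$, and that $\mathcal I_P=\emptyset$ exactly when $P=\emptyset$. Write $\operatorname{supp}k=\{\mu:k_\mu\neq0\}$ and $t_I=(t_i)_{i\in I}$. We always assume
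$$\int\varsigma_k(t)\,dt_I\equiv0\qquad\text{for all } I\in\mathcal I_{\operatorname{supp}k}.\tag{1}$$

The *standard pattern* is $\mathcal I_P=\{I_\mu:\mu\in P\}$, where $I_\mu=\{i:e_i^\mu\ne0\}$. Here one assumes that all $e_i\ne0$ and all $I_\mu\neq\emptyset$. It gives the class $\mathcal K(N,e,a,\nu)$ of [SS3, Z]. Taking $N=\nu$ and the standard basis for the $e_i$ gives product kernels.

The classes $\mathcal K(N,e,a,\mu_0,\nu)$ of [SS2], which include flag kernels, are sums over $j\in\mathbb N^\nu$ with $j_{\mu_0}\ge\dots\ge j_\nu$. They take the form (1) in the variables $k_\mu=j_\mu-j_{\mu+1}$ for $\mu_0\le\mu<\nu$ and $k_\mu=j_\mu$ otherwise.

Street and Stein [St2, SS2, SS3], extending the one-parameter theory of [CNSW], found a sufficient condition for boundedness. Call $\alpha$ *pure* if $d_\alpha$ has exactly one nonzero component. The *Stein–Street condition* says that the pure fields and their brackets control all the $X_\alpha$, uniformly over scales. We will not need its precise definition. The strongest converse that I know is the following.

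**Zhang's theorem** [Z, Theorem 6.1]. *For real analytic $\gamma$ and the standard pattern, the Stein–Street condition holds if and only if, for one (equivalently, every) $p\in(1,\infty)$, all the operators with $K\in\mathcal K(N,e,a,\nu)$ are bounded on $L^p$. Here $a$ and the support of $\psi$ are sufficiently small.*

This gives no rate in the unbounded case and does not treat other patterns. For translation-invariant operators, boundedness criteria involving ranks of sets of exponents and Newton polyhedra appear in [RS, CWW, Ki, KS]. The index below is a counterpart of these for noncommuting, variable vector fields.

### 1.2. The index

Let $\mathcal A$ be a finite nonempty set of nonzero multi-indices, called *letters*. For a word $w=(\alpha^1,\dots,\alpha^l)$ in these letters and $\lambda\in\mathbb R^{\mathcal A}$, put
$$X_w=[X_{\alpha^1},[X_{\alpha^2},\dots,X_{\alpha^l}]\cdots],\qquad d_w=\sum_j d_{\alpha^j},\qquad \lambda^w=\prod_j\lambda_{\alpha^j}.$$
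Write $X_w(x,\xi)=\xi\cdot X_w(x)$. Let $\mathcal W$ be the set of all words up to some fixed length. We choose first $\mathcal A$ and then $\mathcal W$ so large that, near the origin,
$$t_i\partial_{t_i}W=\sum_{\alpha\in\mathcal A,\ \alpha_i>0}c_{i\alpha}(t,x)\,t^\alpha X_\alpha\qquad(1\le i\le N),\tag{2}$$
$$[\lambda^wX_w,\lambda^{w'}X_{w'}]=\sum_{w''\in\mathcal W}c_{ww'}^{w''}(x,\lambda)\,\lambda^{w''}X_{w''}\qquad(w,w'\in\mathcal W).\tag{3}$$
The coefficients are required to be analytic, and polynomial in $\lambda$. Such a choice always exists, by Lemma 1.

A *test curve* over a neighborhood $U$ of $0$ is a map $\theta:(0,1]\to U\times\mathbb R^n$ such that, for each $w\in\mathcal W$, either
$$|X_w(\theta(\epsilon))|\approx\epsilon^{v_w}\quad\text{for some }v_w\in\mathbb R,$$
or $X_w\circ\theta\equiv0$. In the second case put $v_w=\infty$.

Given also $b\in[0,\infty)^\nu$, call $w\in\mathcal W$ *leading* if $b\cdot d_w+v_w$ is finite and minimal. Let $E(\theta,b)$ be the set of letters that occur in leading words, and let
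$$H(\theta,b)=\{h\in\mathbb R^\nu:\ \operatorname{supp}h\subset\operatorname{supp}b,\ \ h\cdot d_\alpha=0\text{ for all }\alpha\in E(\theta,b)\}.$$
A letter $\alpha$ *meets* $I$ if $\alpha_i>0$ for some $i\in I$. The pair $(\theta,b)$ is *admissible* if every $I\in\mathcal I_{\operatorname{supp}b}$ is met by some letter of $E(\theta,b)$. Pairs with $b=0$ are always admissible. Put
$$r(U)=\max\{\dim H(\theta,b):(\theta,b)\text{ admissible},\ \theta\text{ over }U\}.$$
This integer can only decrease as $U$ shrinks. The **index** $r$ is its value for all sufficiently small $U$.

### 1.3. New results

Define
$$\mathcal N_p(M)=\sup\Big\|\psi\sum_{k\in\{0,\dots,M\}^\nu}T_k\Big\|_{L^p\to L^p},$$
where the supremum is over all $\varsigma_k\in C_c^\infty(B^N(a))$ satisfying (1) and $\|\varsigma_k\|_{C^1}\le1$.

**Theorem A.** *Let $\gamma$ be real analytic, and fix any dilations and any cancellation pattern. There are $a_0>0$ and a neighborhood $U_1$ of $0$ with the following property. If $0<a\le a_0$, $\psi\in C_c^\infty(U_1)$, $\psi(0)\ne0$ and $1<p<\infty$, then there is $C$ such that*
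$$C^{-1}M^r\le\mathcal N_p(M)\le CM^r\qquad\text{for all }M\ge1.$$

In particular, $r$ does not depend on $\mathcal A$ or $\mathcal W$. The lower bound uses only finitely many fixed bump functions, so $C^1$ may be replaced by any $C^l$ with $l\geq1$.

**Theorem B.** *Take the standard pattern, $a$ and $\psi$ as in Theorem A, and $\sigma\ge0$. Consider the operators*
$$T=\psi\sum_{k\in\mathbb N^\nu}(1+|k|)^{-\sigma}T_k,$$
*where $\{\varsigma_k\}$ is bounded in $C_c^\infty(B^N(a))$ and satisfies (1).*

*(i) If $\sigma\ge r$, every such $T$ is bounded on $L^p$ for all $1<p<\infty$.*

*(ii) If $\sigma<r$, there is one such $T$ that is not bounded from $L^{p,1}$ to $L^{p,\infty}$ for any $1<p<\infty$.*

*For $\sigma=0$, both statements hold for every pattern whose kernel series always converge as distributions. This includes all the classes $\mathcal K(N,e,a,\mu_0,\nu)$.*

The convergence for those classes is proved in [St2]; see [SS2, §2].

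Our proofs do not use Zhang's theorem. Comparing it with Theorem B shows that, for the standard pattern, the Stein–Street condition is equivalent to $r=0$. For that pattern $r\le\nu-1$, because an admissible pair with $b\ne0$ has $b\notin H(\theta,b)$. So when the condition fails, the norms grow exactly like one of $M,M^2,\dots,M^{\nu-1}$, and the index says which.

### 1.4. Examples

The first three examples use product kernels.

1. For $\gamma_t(x)=x+t_1\cdots t_{s+1}$ on $\mathbb R$ there is one letter, and $r=s$. So every value in $\{0,\dots,\nu-1\}$ occurs.

2. Brackets affect the exponent. Let
$$W=t_1t_2\,\partial_{x_1}+t_3(\partial_{x_2}+cx_1\partial_{x_3})+t_1t_2t_3\,\partial_{x_3}.$$
Take $x=0$, $\xi=(0,0,1)$ and $b=(1,1,1)$. Then $\dim H=2$ if $c=0$, and $\dim H=1$ if $c\ne0$. An admissible pair with $\dim H=2$ must have $E=\{(1,1,1)\}$. This is impossible for $c\neq0$, since the bracket of the other two letters would also be leading. Thus $r=2$ for $c=0$, and $r=1$ for $c\ne0$.

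3. The base point must be allowed to move. Let $\gamma_t(x)=(x_1,\ x_2+x_1^2(t_1^2+t_2^2)+x_1t_1t_2)$. Admissible pairs with constant $\theta$ have $H=0$. The curve $x=(c\epsilon,0)$, $\xi=(0,1)$, with small $c>0$ and $b=(1,1)$, shows that $r=1$.

4. Take the Zygmund dilations $e_1=(1,0)$, $e_2=(0,1)$, $e_3=(1,1)$. For $k\ne0$ impose cancellation in every pair of variables, a condition of Ricci–Stein type. Let $\gamma_t=\exp(t_1X_1+t_2X_2+t_3X_3)$, so that $W=\sum t_iX_i$. An admissible pair with $b\ne0$ has at least two letters in $E$, and their degrees span $\mathbb R^2$. Hence $r=0$ for arbitrary analytic $X_1,X_2,X_3$. The Stein–Street condition already fails for $X_i=\partial_{x_i}$.

### 1.5. Method and credit

The lower bound develops an idea of Nagel–Wainger [NW] and Zhang [Z]: sum over scales in directions orthogonal to the dominant degrees, and rescale.

The upper bound uses powers of $S^*S$ as in [CNSW], scaling charts and compactness as in [St2], and square and maximal functions as in [SS2]. The new step is to give every letter its own Littlewood–Paley parameter. We then identify the scales $k$ that interact with a given frequency, and count them by resolution of singularities.

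## 2. Tools

We quote five results. Write $B(\eta)$ for the ball of radius $\eta$ about $0$, and $|\wedge\, d\Phi|$ for the length of the wedge product of the columns of $d\Phi$.

**(F) Uniform Frobenius theorem** ([St1, Theorem 4.1], restated in [Z, §7.1]). Let $Z_1,\dots,Z_l$ be smooth vector fields on an open set $\Omega\subset\mathbb R^n$, with $[Z_i,Z_j]=\sum_s c_{ij}^sZ_s$. Suppose the $Z_i$ and $c_{ij}^s$ are bounded in every $C^j(\Omega)$. Let $x$ lie in a fixed compact subset of $\Omega$, and let $n_0=\dim\operatorname{span}\{Z_i(x)\}$. Then there are $\eta>0$ and indices $i_1,\dots,i_{n_0}$ such that
$$\Phi(u)=\exp\Big(\sum_ju_jZ_{i_j}\Big)x$$
is an injective immersion of $B(\eta)\subset\mathbb R^{n_0}$ into $\Omega$. There are fields $Y_i$, bounded in every $C^j(B(\eta))$, with $d\Phi(Y_i)=Z_i\circ\Phi$. On $B(\eta)$,
$$|\det(Y_{i_1},\dots,Y_{i_{n_0}})|\approx1,\qquad |\wedge d\Phi|\approx\Delta:=|\wedge d\Phi(0)|.$$
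The number $\eta$ and all constants depend only on $n$, $l$, $\Omega$, the compact set and the assumed bounds.

**(M) Maximal theorem** [SS3, Theorem 5.1]. For every real analytic $\gamma$ with $\gamma_0(x)=x$, there are a neighborhood $U$ of $0$ and $a>0$ such that
$$f\mapsto 1_U(x)\sup_{0<\delta_1,\dots,\delta_N\le1}\int_{|t|<a}|f(\gamma_{(\delta_1t_1,\dots,\delta_Nt_N)}(x))|\,dt$$
is bounded on $L^p$ for $1<p\le\infty$. No further condition on $\gamma$ is needed.

**(T) Transference** [C]. Let $X$ be a compactly supported smooth vector field and let $1<p<\infty$. If $K\in L^1$ is supported in $[-1,1]$, the $L^p$ norm of $f\mapsto\int f(e^{sX}x)K(s)\,ds$ is at most a constant times the norm of convolution with $K$ on $L^p(\mathbb R)$. Also, $f\mapsto\sup_{0<\delta\le1}\int_{-1}^1|f(e^{\delta sX}x)|\,ds$ is bounded on $L^p$. To obtain this local form, apply the one-dimensional inequality to $s\mapsto1_{[-2,2]}(s)f(e^{sX}x)$ and integrate in $x$. The Jacobians involved are comparable to $1$.

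**(R) Resolution of singularities** (Hironaka; see [A] or [BM, §4]). Suppose finitely many nonzero analytic functions on a connected open set $O\subset\mathbb R^d$ are given. Every compact subset of $O$ is covered by finitely many sets $\pi([-1,1]^d)$. Here each $\pi$ is an analytic map into $O$, and each given function composed with $\pi$ is a monomial times a nonvanishing analytic function on the cube.

**(H) Hoffman's lemma** [H]. For each finite system of non-strict homogeneous linear inequalities there is $C$ such that a point violating each inequality by at most $R$ lies within distance $CR$ of a solution.

The next lemma is known; compare [SS3, §9].

**Lemma 1.** *If $F(t,x)=\sum t^\alpha F_\alpha(x)$ is a vector-valued analytic germ at $(0,x_0)$, then $F=\sum_{|\alpha|\le L}c_\alpha(t,x)t^\alpha F_\alpha(x)$ for some $L$ and analytic scalars $c_\alpha$. Moreover, (2) and (3) can be arranged.*

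*Proof.* The ring of analytic germs is Noetherian, so the module generated by all $t^\alpha F_\alpha$ is generated by finitely many of them. The germ $F$ belongs to this module modulo every power of the maximal ideal. By Krull's intersection theorem it belongs to the module. Applying this to $\partial_{t_i}W$ gives (2).

Polynomials in $\lambda$ over the germs in $x$ also form a Noetherian ring. So the module generated by all $\lambda^wX_w$ is generated by words of bounded length. By the Jacobi identity, this module contains the left side of (3). ∎

Estimates of the following kind were used for analytic vector fields by Bourgain [B].

**Lemma 2.** *Let $Q$ be a closed ball or cube, let $Z$ be a compact subset of a Euclidean space, and let $\Psi(\tau,z)$ be real analytic near $Q\times Z$. There are $C,c>0$ such that, for all $z\in Z$ and $\delta>0$,*
$$\big|\{\tau\in Q:|\Psi(\tau,z)|<\delta\sup_Q|\Psi(\cdot,z)|\}\big|\le C\delta^c.$$

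*Proof.* Apply Lemma 1 to $\Psi(\tau+s,z)$, expanded in $s$, at each point of $Q\times Z$. Compactness gives $L\ge1$ and $s_0>0$ such that, for every $j$ and all $(\tau,z)\in Q\times Z$,
$$\|\Psi(\tau+\cdot,z)\|_{C^j(B(s_0))}\le C_j\,\mathcal J(\tau,z),\qquad \mathcal J=\max_{|\alpha|\le L}|\partial_\tau^\alpha\Psi|.$$
Chaining along segments shows that the values of $\mathcal J(\cdot,z)$ on $Q$ are uniformly comparable. If they vanish, the set in the lemma is empty. Otherwise divide $\Psi$ by one of them.

The resulting function is uniformly bounded in $C^{L+1}$ on the $s_0$-neighborhood of $Q$. At each point of $Q$ it has a directional derivative of some order $j\le L$ whose modulus is bounded below. This persists on a ball of fixed radius. If $j=0$, small sublevel sets miss that ball. If $j\ge1$, use Fubini's theorem and the standard fact that $|u^{(j)}|\ge1$ on an interval implies $|\{|u|\le\delta\}|\le C_j\delta^{1/j}$. Boundedly many such balls cover $Q$. ∎

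## 3. Scaling charts

Put $U_j=B^n(j\varrho)$ for $1\le j\le6$. Choose $\varrho$ so small that:

- all the analytic data, including (2) and (3), are defined near $\overline{U_6}$ for small $t$;
- $r(U_6)=r$;
- (M) holds on $U_6$ for both $\gamma_t$ and $\gamma_t^{-1}$.

Take $\chi\in C_c^\infty(U_6)$ equal to $1$ on $U_5$. In defining operators, replace $\gamma_t(x)$ by $x+\chi(x)(\gamma_t(x)-x)$, and the flow of $X_\alpha$ by that of $\chi X_\alpha$. This does not change $\psi T_k$.

Let $q=\#\mathcal A$ and $L_0=2n(2q+1)$. The parameters $t_i$ and $s$ below have modulus less than $2a_0$. Take $a_0<1/2$ smaller than the radii in (M), and so small that the maps $\gamma_t$ and $e^{sX_\alpha}$ are diffeomorphisms of $\mathbb R^n$ with Jacobian comparable to $1$. We also require that any composition of at most $L_0$ of these maps and their inverses moves points by less than $\varrho/2$.

For $\lambda\in(0,1]^{\mathcal A}$ put $Z_w=\lambda^wX_w$. By (3), the list $(Z_w)_{w\in\mathcal W}$ satisfies the hypotheses of (F) on $U_4$, uniformly in $\lambda$. We call the resulting map $\Phi$, centered at $x\in\overline{U_3}$, a *$\lambda$-chart*. The pullback $Y_w$ of $Z_w$ is the corresponding bracket of the $Y_\alpha$.

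For $0<\rho\le1$ we may add the fields $\rho\partial_{x_1},\dots,\rho\partial_{x_n}$ to the list. The hypotheses of (F) remain uniform, because
$$[\rho\partial_{x_i},Z_w]=\sum_l(\partial_{x_i}Z_w^l)\,\rho\partial_{x_l}.$$
This gives an *enlarged $\lambda$-chart*, which has dimension $n$.

We use one small $\eta$ for all charts, chosen so that the flows defining $\Phi$ stay in $U_4$ for $|u|\le2\eta$ and every choice of indices. By their formula, the maps $\Phi$ are uniformly bounded in $C^\infty$.

Two kinds of families are called *$\lambda$-adapted*:

- $g_s=\exp(2^{-j}sX_\alpha)$, when $2^{-j}\le\lambda_\alpha$;
- $g_t=\gamma_{2^{-k}t}$, when $2^{-k\cdot d_\alpha}\le\lambda_\alpha$ for all $\alpha\in\mathcal A$.

**Lemma 3.** *If $a_0$ is small enough, the following holds in every $\lambda$-chart, enlarged or not. Each $\lambda$-adapted family $g_\tau$ has a lift $\hat g_\tau:B(\eta/2)\to B(\eta)$ with $\Phi\circ\hat g_\tau=g_\tau\circ\Phi$, and so does its inverse. The lifts are uniformly bounded in $C^\infty$ in $(\tau,u)$ and move points by less than $\eta/(8L_0)$.*

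*For the first kind, $\hat g_s=\exp(s2^{-j}\lambda_\alpha^{-1}Y_\alpha)$. For the second kind, the $t^\alpha$ coefficient of the generator of $\hat g$ is $2^{-k\cdot d_\alpha}\lambda_\alpha^{-1}Y_\alpha$ for $\alpha\in\mathcal A$, and*
$$|\partial_{t_i}\hat g_t|\lesssim\sum_{\alpha\in\mathcal A,\ \alpha_i>0}2^{-k\cdot d_\alpha}\lambda_\alpha^{-1}\sup_{B(\eta)}|Y_\alpha|.\tag{4}$$

*Proof.* The first kind is immediate. For the second, sum (2) over $i$ and integrate along rays. This gives $W=\sum_{\alpha\in\mathcal A}c_\alpha(t,x)t^\alpha X_\alpha$ with analytic $c_\alpha$. So $W(2^{-k}t,\cdot)$ pulls back to
$$\hat W(t,u)=\sum_{\alpha\in\mathcal A} c_\alpha(2^{-k}t,\Phi(u))\,t^\alpha\,2^{-k\cdot d_\alpha}\lambda_\alpha^{-1}Y_\alpha(u).$$
This field is uniformly bounded in $C^\infty$ and vanishes at $t=0$. Hence the equation
$$y'(s)=s^{-1}\hat W(st,y(s)),\qquad y(0)=u\in B(3\eta/4),$$
has a uniformly smooth right side of size $O(|t|)$ for $0\le s\le1$. Put $\hat g_t(u)=y(1)$. Uniqueness for ODEs gives $\Phi(y(s))=\gamma_{s2^{-k}t}(\Phi(u))$, so $\hat g$ is a lift, and its generator is $\hat W$. Since $d\Phi$ is injective, the Taylor coefficients of $\hat W$ are the pullbacks of those of $W(2^{-k}t,\cdot)$.

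We have $\|\hat g_t-\mathrm{id}\|_{C^1}\lesssim|t|$. This gives the displacement bound and, by the inverse function theorem, the assertions about inverses. Finally, $z=\partial_{t_i}y$ satisfies
$$z'=(\partial_{t_i}\hat W)(st,y)+s^{-1}D_u\hat W(st,y)\,z,\qquad z(0)=0.$$
By Gronwall's inequality, $|z|\lesssim\sup|\partial_{t_i}\hat W|$. Dividing (2) by $t_i$ and pulling back gives (4). ∎

**Lemma 4.** *For each $\lambda$-chart of positive dimension there is $(x',\xi)\in U_4\times\mathbb R^n$ with*
$$\lambda^w|X_w(x',\xi)|\le1\quad(w\in\mathcal W),\qquad \lambda_\alpha|X_\alpha(x',\xi)|\gtrsim\sup_{B(\eta)}|Y_\alpha|\quad(\alpha\in\mathcal A).$$

*Proof.* Let $w_1,\dots,w_{n_0}$ be the words that define $\Phi$. By (F) and Cramer's rule,
$$\Delta^2|Y_\alpha(u)|^2\approx\sum_j\big|Z_{w_1}\wedge\dots\wedge Z_{w_{j-1}}\wedge Z_\alpha\wedge Z_{w_{j+1}}\wedge\dots\wedge Z_{w_{n_0}}\big|^2(\Phi(u)).$$
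For each of the finitely many choices of words, the right side is analytic in $(u,\lambda,x)$ near $\overline{B(\eta)}\times[0,1]^{\mathcal A}\times\overline{U_3}$. Lemma 2, with a small fixed $\delta$, gives one point $u\in B(\eta)$ at which $|Y_\alpha(u)|\gtrsim\sup|Y_\alpha|$ for all $\alpha\in\mathcal A$.

Choose a unit vector $\zeta$ with $|\zeta\cdot Y_\alpha(u)|\gtrsim|Y_\alpha(u)|$ for all $\alpha$. This only requires avoiding $q$ thin bands on the sphere. Take $x'=\Phi(u)$, and choose $\xi$ with $d\Phi(u)^{T}\xi=c\zeta$ for a small fixed $c>0$. Then $\lambda^wX_w(x',\xi)=c\,\zeta\cdot Y_w(u)$, which gives both bounds. ∎

## 4. The lower bounds

The term $k=0$ has no cancellation, so $\mathcal N_p(M)\gtrsim1$. We may therefore assume $r\ge1$.

**Proposition 5.** *There are a nonempty $P\subset\{1,\dots,\nu\}$ and finitely many functions $\varsigma^l\in C_c^\infty(B^N(a))$, with $\int\varsigma^l\,dt_I\equiv0$ for $I\in\mathcal I_P$, for which the following holds. For every integer $j\ge1$ there are:*

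- *a set $S_j\subset\mathbb N^\nu$ whose elements have support $P$ and length $O(j)$;*
- *a choice of $\varsigma_k$ among the functions $\pm\varsigma^l$, for each $k\in S_j$;*
- *a bounded open set $B_j$ and functions $f_j,\varphi_j\in C_c^\infty(B_j)$ with $|f_j|\lesssim1$ and $|\varphi_j|\lesssim|B_j|^{-1}$,*

*such that*
$$\sum_{k\in S_j}\int\psi\,(T_kf_j)\,\varphi_j\,dx\gtrsim j^r.$$

*Proof.* **Step 1: the scales.** Choose a ball $U\subset U_1$ about $0$ such that $|\psi|\gtrsim1$ on $2U$. Take an admissible pair $(\theta,b)$ over $U$ with $\dim H(\theta,b)=r$. Write $H=H(\theta,b)$, $E=E(\theta,b)$ and $P=\operatorname{supp}b$. Multiplying the $\xi$ component of $\theta$ by a power of $\epsilon$, we may assume $\min_w(b\cdot d_w+v_w)=0$.

Put $\epsilon=2^{-j}$ and $(x,\xi)=\theta(\epsilon)$. For a small fixed $c_0>0$ define
$$S_j=\{\lceil j(b+h)\rceil:h\in H,\ |h|\le c_0\},\qquad\lambda_\alpha=\max_{k\in S_j}2^{-k\cdot d_\alpha},$$
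with the ceiling taken coordinatewise. The elements of $S_j$ have support $P$ and length $O(j)$, and $\#S_j\gtrsim j^r$. By the definition of $H$,
$$2^{-k\cdot d_\alpha}\approx\lambda_\alpha\approx\epsilon^{b\cdot d_\alpha}\qquad(\alpha\in E,\ k\in S_j).\tag{5}$$
For every letter, $\lambda_\alpha\le\epsilon^{b\cdot d_\alpha-c_0|d_\alpha|}$. Since $\mathcal W$ is finite, for small $c_0$ we obtain $\lambda^w|X_w(x,\xi)|\lesssim1$ for all $w\in\mathcal W$. For leading words, (5) gives $\lambda^w|X_w(x,\xi)|\approx1$.

Let $\Phi=\Phi_j$ be the enlarged $\lambda$-chart at $x$ with $\rho=(1+|\xi|)^{-1}$. The covector $d\Phi(0)^T\xi$ has bounded pairing with every pulled-back field of the enlarged list. By the determinant bound in (F), it is bounded. Therefore
$$|Y_w(0)|\gtrsim1\qquad\text{for every leading word }w.\tag{6}$$

**Step 2: no limit is degenerate.** Let $g^{j,k}$ be the lift of $\gamma_{2^{-k}t}$ to this chart, for $k\in S_j$. Let $\mathcal G$ be the closure of the set of all $g^{j,k}$ under locally uniform convergence of all derivatives. By Lemma 3, $\mathcal G$ is compact.

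We claim that for each $g\in\mathcal G$ and each $\eta'\in(0,\eta/4)$ there are real functions $f\in C_c^\infty(B(\eta))$, $\varphi\in C_c^\infty(B(\eta'))$ and $\varsigma\in C_c^\infty(B^N(a))$, with $\int\varsigma\,dt_I\equiv0$ for $I\in\mathcal I_P$, such that
$$\Lambda(g):=\iint f(g_t(u))\,\varsigma(t)\,\varphi(u)\,dt\,du\ne0.\tag{7}$$

Write $g$ as a limit of lifts. Pass to a subsequence along which the fields $Y_\alpha$ and the ratios $2^{-k\cdot d_\alpha}/\lambda_\alpha$ converge, and keep the same names for the limits.

Fix $I\in\mathcal I_P$. By admissibility there are a leading word $w$, a letter $\alpha$ of $w$, and an index $i=i(I)\in I$ with $\alpha_i>0$. By (6), the bracket $Y_w$ is nonzero at $0$. Hence $Y_\alpha$ has a nonzero Taylor series at $0$. By Lemma 3 and (5), the $t^\alpha$ coefficient of the generator of $g$ is a nonzero multiple of $Y_\alpha$. So the Taylor series of that generator at $(t,u)=(0,0)$ involves $t_i$. The Taylor series of $g$ must then involve $t_i$ too. That is, $\partial_{t_{i(I)}}g$ has a nonzero Taylor series.

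Choose $\zeta\in\mathbb R^n$ outside finitely many proper subspaces, so that every $\zeta\cdot\partial_{t_{i(I)}}g$ has a nonzero Taylor series. Formal power series form an integral domain. Hence
$$\Pi=\prod_{I\in\mathcal I_P}\zeta\cdot\partial_{t_{i(I)}}g$$
is nonzero at some $(t_0,u_0)\in B^N(a)\times B(\eta')$.

Let $\mathcal D=\prod_{I\in\mathcal I_P}\partial_{t_{i(I)}}$. The function $e^{-s\zeta\cdot g}\mathcal De^{s\zeta\cdot g}$ is a polynomial in $s$ with top coefficient $\Pi$. So it is nonzero at $(t_0,u_0)$ for some real $s$. Take $f(u)=e^{s\zeta\cdot u}$ near $g_{t_0}(u_0)$. Let $\varsigma=\mathcal D\phi$, where $\phi$ is a narrow nonnegative bump at $t_0$, and let $\varphi$ be a narrow nonnegative bump at $u_0$. Then $\varsigma$ has the required cancellation, and integration by parts gives (7).

**Step 3: adding the scales.** Fix $\eta'$ so small that $\Phi_j(B(\eta'))\subset2U$ for all $j$. By compactness of $\mathcal G$, there are finitely many triples $(f^l,\varphi^l,\varsigma^l)$ whose functionals satisfy $\sum_l|\Lambda^l|\gtrsim1$ on $\mathcal G$. For each $j$, some $l$ therefore satisfies
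$$\sum_{k\in S_j}|\Lambda^l(g^{j,k})|\gtrsim j^r.$$
Take $\varsigma_k=\pm\varsigma^l$ according to the sign of $\Lambda^l(g^{j,k})$. Put $B_j=\Phi_j(B(\eta))$ and
$$f_j=f^l\circ\Phi_j^{-1},\qquad\varphi_j=\frac{\varphi^l}{(\psi\circ\Phi_j)\,|\det d\Phi_j|}\circ\Phi_j^{-1}.$$
Since $|\det d\Phi_j|\approx|B_j|$, these functions have the required size. The change of variables $x=\Phi_j(u)$ gives $\int\psi(T_kf_j)\varphi_j\,dx=|\Lambda^l(g^{j,k})|$. ∎

*Proof of the lower bound in Theorem A.* We have $\|f_j\|_p\|\varphi_j\|_{p'}\lesssim1$. For large $M$, take $j\approx M$ with $S_j\subset\{0,\dots,M\}^\nu$, and set $\varsigma_k=0$ outside $S_j$. For bounded $M$, use $\mathcal N_p(M)\gtrsim1$. ∎

*Proof of Theorem B(ii).* Let $c=(c_{k,l})$ be a bounded sequence indexed by $l$ and by the $k$ with support $P$. Let $T^c$ be the operator of Theorem B with $\varsigma_k=\sum_lc_{k,l}\varsigma^l$ for these $k$, and $\varsigma_k=0$ otherwise.

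The series defining $\int(T^cf_j)\varphi_j$ converges for every $c$. It therefore converges absolutely and defines a bounded functional on $\ell^\infty$. By Proposition 5, this functional has norm $\gtrsim j^{r-\sigma}$, which tends to infinity. The uniform boundedness principle gives one $c$ with
$$\sup_j\Big|\int(T^cf_j)\varphi_j\Big|=\infty.$$
But $\|f_j\|_{L^{p,1}}\|\varphi_j\|_{L^{p',1}}\lesssim_p1$ for every $1<p<\infty$. So $T^c$ is not bounded from $L^{p,1}$ to $L^{p,\infty}$ for any such $p$. ∎

## 5. Almost orthogonality

### 5.1. One Littlewood–Paley parameter for each letter

Fix $\phi\in C_c^\infty(-a_0/2,a_0/2)$ with integral $1$. For a letter $\alpha$, put $A_{-1}=0$ and, for $j\ge0$,
$$A_jf(x)=\int f(e^{2^{-j}sX_\alpha}x)\phi(s)\,ds,$$
$$D_j^\alpha=A_j-A_{j-1},\qquad\widetilde D_j^\alpha=3(A_j+A_{j-1})-2(A_j^2+A_jA_{j-1}+A_{j-1}^2).$$
For fixed $\alpha$ these operators commute, and
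$$\sum_{j\le J}D_j^\alpha\widetilde D_j^\alpha=3A_J^2-2A_J^3\longrightarrow\mathrm{Id}$$
strongly on $L^p$. For $j\ge1$, each of $D_j^\alpha$ and $\widetilde D_j^\alpha$ has the same form as $A_j$, with $\phi$ replaced by a fixed bump of integral zero.

Enumerate the letters as $\alpha_{(1)},\dots,\alpha_{(q)}$. For $m\in\mathbb N^{\mathcal A}$, let $D_m$ be the product of the $D_{m_\alpha}^\alpha$ in this order. Let $\widetilde D_m$ be the product of the $\widetilde D_{m_\alpha}^\alpha$ in the reverse order. Summing from the inside out gives
$$\sum_mD_m\widetilde D_m=\sum_m\widetilde D_mD_m=\mathrm{Id}\tag{8}$$
as iterated strong limits. Moreover, for $1<p<\infty$,
$$\|(\widetilde D_mf)_m\|_{L^p(\ell^2)}+\|(\widetilde D_m^*f)_m\|_{L^p(\ell^2)}\lesssim\|f\|_p.\tag{9}$$
Indeed, the finite sums $\sum_j\pm\widetilde D_j^\alpha$ are uniformly bounded on $L^p$, by one-dimensional Calderón–Zygmund theory and (T). So are their adjoints. Multiply $q$ such sums with independent signs and apply Khintchine's inequality in each set of signs. This gives (9).

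### 5.2. Resonance

For $w=(\alpha^1,\dots,\alpha^l)$ write $m_w=\sum_jm_{\alpha^j}$. Let $R\ge0$. Call $(k,m)\in\mathbb N^\nu\times\mathbb N^{\mathcal A}$ *$R$-resonant* if there is $(x,\xi)\in U_4\times\mathbb R^n$ such that:

- **(a)** $k\cdot d_\alpha\ge m_\alpha-R$ for all $\alpha\in\mathcal A$;
- **(b)** $2^{-m_w}|X_w(x,\xi)|\le1$ for all $w\in\mathcal W$;
- **(c)** each $I\in\mathcal I_{\operatorname{supp}k}$ is met by a letter $\alpha_I$ with $2^{-k\cdot d_{\alpha_I}}|X_{\alpha_I}(x,\xi)|\ge2^{-R}$.

Below, $\beta$ denotes a positive exponent that may decrease from line to line. It does not depend on $k,m,m'$ or $R$.

**Proposition 6.** *Suppose that $\varsigma_k$ satisfies (1) and $\|\varsigma_k\|_{C^1}\le1$. If $|m-m'|_\infty>R$, or if $(k,m)$ is not $R$-resonant, then*
$$\|D_{m'}T_kD_m1_{U_2}\|_{L^2\to L^2}\lesssim2^{-\beta R}.$$

*Proof.* Put $S=D_{m'}T_kD_m$ and
$$\lambda_\alpha=\max(2^{-m_\alpha},2^{-m'_\alpha},2^{-k\cdot d_\alpha}).$$
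Then
$$Sf(x)=\int f(G_\tau(x))\kappa(\tau)\,d\tau.$$
Here $G_\tau$ is a composition of $2q+1$ families, each $\lambda$-adapted and each with its own block of variables. The function $\kappa$ is the tensor product of their bumps. Both $S$ and $S^*$ are uniformly bounded on $L^1$ and $L^\infty$. Changing variables in the adjoints gives
$$(S^*S)^nf(x)=\int_Qf(F(\boldsymbol\tau,x))\,\kappa_n(\boldsymbol\tau,x)\,d\boldsymbol\tau,$$
$$F(\boldsymbol\tau,\cdot)=G_{\tau_n}\circ G_{\tau_n'}^{-1}\circ\dots\circ G_{\tau_1}\circ G_{\tau_1'}^{-1}.$$
Here $Q=\{|\boldsymbol\tau|_\infty\le a_0\}$. The amplitude $\kappa_n$ is uniformly bounded in $C^1$ and vanishes for $\boldsymbol\tau$ near $\partial Q$.

Fix $f\in C_c^\infty$ with $\|f\|_\infty\le1$, and put $\tilde f=(S^*S)^nf$. We will prove
$$|S\tilde f(x)|\lesssim2^{-\beta R}\qquad(x\in U_3).\tag{10}$$
The hypothesis excludes $k=m=m'=0$, so $\int\kappa=0$. If all $X_\alpha(x)$ with $\alpha\in\mathcal A$ vanish, then $G_\tau(x)=x$ and (10) follows. Otherwise the $\lambda$-chart $\Phi$ at $x$ has dimension $n_0\ge1$. Lemma 3 provides uniformly smooth lifts $\hat G$ and $\hat F$, defined for $u\in B(3\eta/8)$.

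**Step 1.** *For each $u\in B(\eta/4)$, some $n_0\times n_0$ minor $J$ of $\partial_{\boldsymbol\tau}\hat F$ satisfies $\sup_Q|J(\cdot,u)|\gtrsim1$.*

Suppose this fails along a sequence of data. Pass to a subsequence along which $n_0$ is fixed and the points $u$, the fields $Y_w$ and the lifts of all factors converge. We may also assume that, for each letter $\alpha$, the same factor always attains the maximum defining $\lambda_\alpha$. In the limit:

- the $Y_w$ span $\mathbb R^{n_0}$ at every point;
- each $Y_\alpha$ is a Taylor coefficient of the generator of one factor of $\hat G$, by Lemma 3;
- $\hat F(\cdot,u)$ has rank less than $n_0$ throughout $Q$.

We now use the rank argument familiar from Chow's theorem; compare [Kr]. Let $s_j$ be the maximal rank of
$$\Gamma_j(\tau_1,\dots,\tau_j)=\hat G_{\tau_j}\circ\dots\circ\hat G_{\tau_1}(u),\qquad|\tau_i|_\infty<a_0.$$
Since $\hat G_0=\mathrm{id}$, we have $0=s_0\le s_1\le\dots\le s_n<n_0\le n$. So $s_j=s_{j+1}$ for some $j<n$.

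Choose a point $\tau^*$ where $\Gamma_j$ has rank $s_j$. Then $\Gamma_{j+1}$ has constant rank $s_j$ near $(\tau^*,0)$. It maps a neighborhood of that point onto a submanifold $\Sigma$ of dimension $s_j$. The map $\Gamma_j$ sends a small neighborhood of $\tau^*$ onto an open subset $\Sigma'$ of $\Sigma$. Hence $\hat G_\tau(\Sigma')\subset\Sigma$ for small $\tau$.

Setting all blocks but one equal to zero, the same inclusion holds for each factor $\hat g_\tau$. For $y\in\Sigma'$ and small $\tau$, the inverse function theorem on $\Sigma$ gives $\hat g_\tau^{-1}(y)\in\Sigma'$. So the generator of $\hat g$ at $(\tau,y)$ is tangent to $\Sigma$. Thus all $Y_\alpha$, and then all their brackets, are tangent to $\Sigma'$. This contradicts $s_j<n_0$.

**Step 2.** *For $u,u'\in B(\eta/4)$,*
$$|\tilde f(\Phi(u))-\tilde f(\Phi(u'))|\lesssim|u-u'|^\beta.\tag{11}$$

Fix $u$ and take $J$ from Step 1. Let $\partial_1,\dots,\partial_{n_0}$ be the $\boldsymbol\tau$-derivatives that occur in $J$. By (F),
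$$|\partial_1F\wedge\dots\wedge\partial_{n_0}F|^2(\boldsymbol\tau,\Phi(u))\approx\Delta^2J(\boldsymbol\tau,u)^2.$$
The left side is jointly analytic in $\boldsymbol\tau\in Q$, the point $\Phi(u)\in\overline{U_4}$, and the scale factors $2^{-m_\alpha},2^{-m'_\alpha},2^{-k\cdot e_i}$, regarded as independent variables in $[0,1]$. Lemma 2 and Step 1 therefore give
$$|\{\boldsymbol\tau\in Q:|J(\boldsymbol\tau,u)|<\delta\}|\lesssim\delta^c.\tag{12}$$

We may assume that $\delta=|u-u'|^{1/3}$ is small and positive. Let $\vartheta$ be a fixed smooth function equal to $0$ on $[-1,1]$ and to $1$ outside $(-2,2)$. For $y$ on the segment from $u$ to $u'$, put
$$V(y)=\int_Q(f\circ\Phi)(\hat F(\boldsymbol\tau,y))\,\kappa_n(\boldsymbol\tau,\Phi(y))\,\vartheta\big(J(\boldsymbol\tau,u)/\delta\big)\,d\boldsymbol\tau.$$
By (12), $|\tilde f(\Phi(y))-V(y)|\lesssim\delta^c$. On the support of the cutoff, $|J(\boldsymbol\tau,y)|\ge\delta-C\delta^3\ge\delta/2$. There Cramer's rule gives
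$$\partial_{y_i}(f\circ\Phi\circ\hat F)=J^{-1}\sum_{j=1}^{n_0}J_{ij}\,\partial_j(f\circ\Phi\circ\hat F),$$
where the $J_{ij}$ are uniformly bounded in $C^1$. One integration by parts in $\boldsymbol\tau$ yields $|\nabla V|\lesssim\delta^{-2}$. So the left side of (11) is $O(\delta^c+\delta)$.

**Step 3.** *There is a set of the variables $\tau$, which may depend on $x$, such that $\kappa$ has integral zero in these variables and the derivatives of $\hat G_\tau(0)$ in them are $O(2^{-R})$.*

Suppose first that $|m-m'|_\infty>R$ or that (a) fails. Then some factor $D_j^\alpha$ of $S$ has $2^{-j}<2^{-R}\lambda_\alpha$. In particular $j\ge1$, so its bump has integral zero. Its variable has the required property, by Lemma 3 and the chain rule.

In the remaining case, (a) holds and $(k,m)$ is not $R$-resonant. Take $(x',\xi)$ from Lemma 4. Since $2^{-m_w}\le\lambda^w$, condition (b) holds at this point. So (c) fails there. That is, there is $I\in\mathcal I_{\operatorname{supp}k}$ such that every letter $\alpha$ meeting $I$ satisfies
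$$2^{-k\cdot d_\alpha}\lambda_\alpha^{-1}\sup|Y_\alpha|\lesssim2^{-k\cdot d_\alpha}|X_\alpha(x',\xi)|<2^{-R}.$$
By (1) and (4), the variables $t_I$ have the required property.

**Step 4: conclusion.** Let $\tau^0$ be obtained from $\tau$ by setting the variables of Step 3 equal to zero. Then
$$S\tilde f(x)=\int\big[\tilde f(\Phi(\hat G_\tau(0)))-\tilde f(\Phi(\hat G_{\tau^0}(0)))\big]\kappa(\tau)\,d\tau.$$
Step 3 and (11) now prove (10).

Applying $S^*$ gives $|(S^*S)^{n+1}f|\lesssim2^{-\beta R}$ on $U_2$. By self-adjointness and duality, $(S^*S)^{n+1}1_{U_2}$ has $L^1$ operator norm $O(2^{-\beta R})$. Interpolation with the trivial $L^\infty$ bound gives such an estimate on $L^2$. If $\varphi$ is supported in $U_2$ and $\|\varphi\|_2=1$, the spectral theorem and Jensen's inequality give
$$\|S\varphi\|_2^{2n+2}\le\langle(S^*S)^{n+1}\varphi,\varphi\rangle\lesssim2^{-\beta R}.\qquad∎$$

## 6. Counting resonant scales

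**Proposition 7.** *For every $m$ and $R$, the set of $k\ne0$ for which $(k,m)$ is $R$-resonant is covered by $O(1)$ sets of the form*
$$\Big\{k\in\mathbb N^\nu:\ \operatorname{supp}k=P,\ \ |k\cdot d_\alpha-m_\alpha|\le C(1+R)\ (\alpha\in E),\ \ k_\mu\le C(1+R)\ (\mu\notin P')\Big\}.\tag{13}$$
*Here every $I\in\mathcal I_P$ is met by a letter of $E\subset\mathcal A$, and the space*
$$H=\{h\in\mathbb R^\nu:\operatorname{supp}h\subset P',\ h\cdot d_\alpha=0\ (\alpha\in E)\}$$
*has dimension at most $r$. For $M\ge1$, each set (13) has $O((1+R)^\nu M^r)$ points with $|k|_\infty\le M$. All constants are independent of $m$, $R$ and $M$.*

*Proof.* Discard the words for which $X_w\equiv0$. Apply (R) to the remaining functions $X_w(x,\xi)$ on $U_6\times\mathbb R^n$, with the compact set $\overline{U_4}\times S^{n-1}$. For each of the resulting maps $\pi$ there are $\omega_w\in\mathbb N^{2n}$ with
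$$|X_w(\pi(y))|\approx|y^{\omega_w}|\qquad(y\in[-1,1]^{2n}).$$

Let $(k,m)$ be $R$-resonant at $(x,\xi)$, with $P=\operatorname{supp}k\ne\emptyset$. By (c), $\xi\neq0$. Write $|\xi|=2^z$ and $(x,\xi/|\xi|)=\pi(y)$. Perturb $y$ within the cube so that none of its coordinates vanishes. If the perturbation is small, (b) and (c) still hold up to a factor $2$.

Write $|y_j|=2^{-u_j}$ with $u_j\ge0$, and put $v_w=\omega_w\cdot u-z$. Conditions (b) and (c) become
$$m_w+v_w\ge-C,\qquad k\cdot d_{\alpha_I}+v_{\alpha_I}\le R+C\quad(I\in\mathcal I_P).\tag{14}$$
By (a), also $k\cdot d_w+v_w\ge-C(1+R)$ for all $w$. Thus $(k,u,z)$ satisfies the following homogeneous system in the unknowns $(b,u',z')$, up to errors $O(1+R)$:
$$b\ge0,\qquad b_\mu=0\ \ (\mu\notin P),\qquad u'\ge0,$$
$$b\cdot d_w+v_w'\ge0\ \ (\text{all }w),\qquad b\cdot d_{\alpha_I}+v'_{\alpha_I}\le0\ \ (I\in\mathcal I_P),$$
where $v_w'=\omega_w\cdot u'-z'$. Only finitely many such systems occur. By (H), there is an exact solution $(b,u',z')$ within distance $C(1+R)$ of $(k,u,z)$.

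Define $\theta(\epsilon)$ by multiplying the $\xi$ component of $\pi(\epsilon^{u_1'},\dots,\epsilon^{u_{2n}'})$ by $\epsilon^{-z'}$. This is a test curve over $U_6$ with exponents $v_w'$. The minimum of $b\cdot d_w+v_w'$ is $0$, and each one-letter word $\alpha_I$ is leading. Put $E=E(\theta,b)$ and $P'=\operatorname{supp}b\subset P$. Every $I\in\mathcal I_P$ is met by a letter of $E$. Since $\mathcal I_{P'}\subset\mathcal I_P$, the pair $(\theta,b)$ is admissible. Hence $\dim H\le r(U_6)=r$.

Let $w=(\alpha^1,\dots,\alpha^l)$ be a leading word. Then $k\cdot d_w+v_w=O(1+R)$, so (14) gives
$$\sum_j(k\cdot d_{\alpha^j}-m_{\alpha^j})=k\cdot d_w-m_w\le C(1+R).$$
By (a), each summand is at least $-R$. So each summand is $O(1+R)$. Also $k_\mu=O(1+R)$ whenever $b_\mu=0$. Thus $k$ lies in the set (13). There are finitely many triples $(P,P',E)$.

Finally, the difference of two points of (13) lies within $O(1+R)$ of $H$. So the points with $|k|_\infty\le M$ lie in an $O(1+R)$-neighborhood of a disc of radius $O(M)$ and dimension at most $r$. A volume comparison gives the count. ∎

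## 7. The upper bounds

**Proposition 8.** *Suppose that the $\varsigma_k$ satisfy (1) and only finitely many are nonzero. For $R\in\mathbb N$ put*
$$N_R=\sup_m\sum_{k:\ (k,m)\ R\text{-resonant}}\|\varsigma_k\|_{C^1}.$$
*For $1<p<\infty$ there is $\beta_p>0$ such that*
$$\Big\|\psi\sum_kT_k\Big\|_{L^p\to L^p}\lesssim\sum_{R\ge0}2^{-\beta_pR}N_R.$$

*Proof.* Let $R(k,m)$ be the least $R\in\mathbb N$ for which $(k,m)$ is $R$-resonant. If there is none, Proposition 6 shows that $D_{m'}T_kD_m1_{U_2}=0$ for all $m'$. For $l\in\mathbb Z^{\mathcal A}$ and $R\in\mathbb N$, define
$$B_m=B_m^{l,R}=\sum_{k:\ R(k,m)=R}D_{m+l}T_kD_m1_{U_2}.$$
Operators with an index outside $\mathbb N^{\mathcal A}$ are taken to be zero. Uniformly in $m$,
$$\|B_m\|_{L^2\to L^2}\lesssim2^{-\beta(|l|+R)}N_R,\qquad\|B_m\|_{L^1\to L^1}\lesssim N_R,\qquad|B_mf|\lesssim N_R\,\mathfrak Mf.\tag{15}$$
The first bound follows from Proposition 6 and the second from a change of variables. In the third, $\mathfrak M$ is a fixed composition of $2q$ maximal operators from (T) and the maximal operator from (M). It is bounded on every $L^{p_0}$ with $p_0>1$. The local statement (M) suffices because $T_kD_m1_{U_2}f$ is supported in $U_3$.

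The adjoints $B_m^*$ also satisfy (15), with $\gamma_t^{-1}$ in place of $\gamma_t$. Here (M) suffices because $1_{U_2}D_m^*$ only uses values on $U_3$.

Consider the diagonal map $(f_m)\mapsto(B_mf_m)$. By (15), it has norm $O(N_R)$ on $L^1(\ell^1)$ and on $L^{p_0}(\ell^\infty)$ for every $p_0>1$. Interpolation gives norm $O(N_R)$ on $L^{p_1}(\ell^2)$, where $1/p_1=1/2+1/(2p_0)$. This covers every $p_1\in(1,2)$. Interpolating again with the $L^2(\ell^2)$ bound from (15), we obtain
$$\|(B_mf_m)\|_{L^p(\ell^2)}\lesssim2^{-\beta_p(|l|+R)}N_R\,\|(f_m)\|_{L^p(\ell^2)}\tag{16}$$
for $1<p\le2$. The same argument for the adjoints gives (16) for $2\le p<\infty$.

Since $\psi$ is supported in $U_1$, we may assume that $f$ is supported in $B^n(3\varrho/2)$. Then $\widetilde D_mf$ is supported in $U_2$. For $\varphi\in L^{p'}$, the identities (8) give
$$\Big|\Big\langle\sum_kT_kf,\varphi\Big\rangle\Big|\le\sum_{l,R}\sum_m\big|\langle B_m^{l,R}\widetilde D_mf,\widetilde D_{m+l}^*\varphi\rangle\big|.$$
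By the Cauchy–Schwarz and Hölder inequalities, (16) and (9), the right side is
$$\lesssim\sum_{l,R}2^{-\beta_p(|l|+R)}N_R\,\|f\|_p\|\varphi\|_{p'}.$$
Summing in $l$ completes the proof. ∎

*Proof of the upper bound in Theorem A.* By Proposition 7, $N_R\lesssim(1+R)^\nu M^r$. Proposition 8 gives $\mathcal N_p(M)\lesssim M^r$. ∎

*Proof of Theorem B(i).* The kernel series converges as a distribution, so it suffices to bound its finite partial sums uniformly. If $\sigma=r=0$, this is Theorem A, for any pattern.

Now take the standard pattern and $\sigma\ge r$, and consider a nonempty set of the form (13). For every $\mu\in P$, some $\alpha\in E$ meets $I_\mu$, which means that $d_\alpha^\mu>0$. Hence on this set
$$|k|\approx\sum_{\alpha\in E}k\cdot d_\alpha=\sum_{\alpha\in E}m_\alpha+O(1+R).$$
Let $k^0$ be a point of the set of least length. Then every point of the set has $|k|\lesssim(1+R)(1+|k^0|)$. By the count in Proposition 7, the sum of $(1+|k|)^{-\sigma}$ over the set is
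$$\lesssim(1+|k^0|)^{-r}(1+R)^\nu\big((1+R)(1+|k^0|)\big)^r=(1+R)^{\nu+r}.$$
Apply Proposition 8 to the functions $(1+|k|)^{-\sigma}\varsigma_k$. For them $N_R\lesssim(1+R)^{\nu+r}$, and the uniform bound follows. ∎
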